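# Lagrangian mean curvature flow of entire Lipschitz graphs: a proof from one differential inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chau, Chen and He on long-time existence, derivative decay and convergence for the Lagrangian mean curvature flow of entire Lipschitz graphs. One scalar inequality gives the Hessian bound, a Poincaré inequality and a reverse Poincaré inequality, and the curvature estimate follows from these. The only PDE results quoted are the weak maximum principle and Schauder theory for linear equations.

## 1. Introduction

For a symmetric $n\times n$ matrix $A$ with eigenvalues $\lambda_i$, let
$$F(A)=\sum_i\arctan\lambda_i=\frac1{\sqrt{-1}}\log\frac{\det(I+\sqrt{-1}A)}{\sqrt{\det(I+A^2)}}.$$
This function is smooth, and $F'(A)X=\operatorname{tr}\big((I+A^2)^{-1}X\big)$. If
$$\partial_tu=F(D^2u),\qquad u(\cdot,0)=u_0,\tag{1}$$
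then the graphs $(x,Du(x,t))\subset\mathbb R^{2n}$ move by mean curvature, up to tangential diffeomorphisms. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm of any array.

**Theorem** (Chau–Chen–He [CCH, Theorem 1.1]). *Let $0<\delta<1$, and let $u_0:\mathbb R^n\to\mathbb R$ have an $L^\infty$ Hessian with $\|D^2u_0\|\le1-\delta$ almost everywhere. Then (1) has a solution on $\mathbb R^n\times[0,\infty)$, smooth for $t>0$, with the following properties.*

*(i) $\|D^2u\|\le1-\delta$ for all $t>0$.*

*(ii) $\sup_x|D^lu(x,t)|^2\le C_{l,\delta}\,t^{2-l}$ for all $l\ge3$ and $t>0$.*

*(iii) For all $x,y$ and all $s,t\ge0$,*
$$|u(x,t)-u(x,s)|\le\tfrac{n\pi}4|t-s|,\qquad |Du(x,t)-Du(y,s)|\le|x-y|+C_\delta|t-s|^{1/2}.$$
*In particular $u\in C^{1+\alpha,\beta}_{loc}(\mathbb R^n\times[0,\infty))$, that is, $C^{1+\alpha}$ in $x$ and $C^\beta$ in $t$, for all $0<\alpha,\beta<1$.*

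*(iv) If $|Du_0(x)|\to0$ as $|x|\to\infty$, then $\sup_x|Du(x,t)|\to0$ as $t\to\infty$, and the graphs converge smoothly to $\mathbb R^n\times\{0\}$.*

The dimension is fixed throughout, and constants may depend on it. Solutions of the form $\sum_iv(x_i,t)$ show that they must.

### Earlier proofs

The main difficulty is (ii) for $l=3$. The proofs I know obtain it from a substantial rigidity or regularity theorem.

- The proof in [CCH] builds on the compact case of Smoczyk [Sm] and Smoczyk–Wang [SW]. It uses two noncompact tensor maximum principles and several blow-up arguments. The blow-up limits are identified by Yuan's Bernstein theorem [Y], which rests on geometric measure theory. Part (iv) uses a theorem of Il'in.
- Chau, Chen and Yuan [CCY] gave a shorter route to the estimates. They also allow $\|D^2u_0\|\le1+\eta(n)$, with constants independent of $\delta$. They preserve the Hessian bound by a rotation of $\mathbb C^n$ and quote the interior estimate of Nguyen and Yuan [NY]. That estimate uses blow-up, the Krylov–Safonov theorem and Bernstein theorems. The extension to two-convex potentials in [TTW] also uses [NY].
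- As noted in [CCY], the rotation makes $F$ concave. One can therefore appeal to Evans–Krylov theory instead.

Lubbe [L] extended the method of [CCH] to non-Lagrangian contractions. Direct pointwise curvature estimates are known for surfaces [STW], and under a pinching of the angles $\arctan\lambda_i$ that the present hypothesis does not imply [LW].

### What is new

The new contribution is the proof. It uses no blow-up, Bernstein theorem, tensor maximum principle or rotation of $\mathbb C^n$, and no Krylov–Safonov or Evans–Krylov theory. It proves the whole theorem above, but I do not claim the extensions in [CCY] and [TTW].

Lemma 1 says that if $\phi$ solves the linearized equation, then
$$\big\langle(I-(D^2u)^2)^{-1}D\phi,D\phi\big\rangle$$
is a subsolution, with an explicit remainder. We apply it three times.

| Choice of $\phi$ | Result |
|---|---|
| a linear function | the Hessian bound |
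| a solution with arbitrary initial data | a Poincaré inequality for the heat kernel |
| $\partial_ku$ minus a linear function | a reverse Poincaré inequality for $D^2u$ |

The last two inequalities make the heat-kernel integral of $|D^3u|^2$ small on short time intervals. This smallness gives the pointwise bound.

Several ingredients have antecedents. The tensor $I-(D^2u)^2$ comes from [Sm], and the case $\phi=\partial_tu$ of Lemma 1 is a scalar form of the mean curvature estimate in [Sm, CCH]. Deriving a Poincaré inequality from a gradient estimate is the Bakry–Émery semigroup argument [BGL]; see [HN] for Ricci flow. Combining it with a reverse inequality to get decay is the classical argument of Morrey and Widman [W].

## 2. Linear theory and notation

Let $C_b^\infty$ denote the smooth functions that are bounded together with each of their derivatives. Let $\|\cdot\|_\alpha$ and $\|\cdot\|_{2+\alpha}$ be the usual parabolic Hölder norms, with $\alpha=\frac12$ from now on.

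We use two textbook facts about an operator $L=\partial_t-a^{ij}\partial_{ij}$ on $\mathbb R^n\times[s,T]$ with $\nu I\le a\le I$, $\nu>0$. See [K, Chapters 8–9] or [LSU, Chapter IV].

**Maximum principle.** If $w$ is bounded and continuous, and is smooth with $Lw\le0$ for $t>s$, then $w\le\sup w(\cdot,s)$.

**Schauder theory.** If $\|a\|_\alpha$, $\|f\|_\alpha$ and $\|h\|_{2+\alpha}$ are finite, then $L\phi=f$, $\phi(\cdot,s)=h$ has a unique bounded solution, and
$$\|\phi\|_{2+\alpha}\le C(\|f\|_\alpha+\|h\|_{2+\alpha}).$$
Here $C$ depends only on $\nu$ and on upper bounds for $\|a\|_\alpha$ and $T-s$. If $a,f,h\in C_b^\infty$, then $\phi\in C_b^\infty$, with corresponding bounds. On cylinders $Q_r=B_r(x_0)\times[t_0-r^2,t_0]$ with $r<R$, there is the interior estimate
$$\|\phi\|_{2+\alpha;Q_r}\le C\big(\|L\phi\|_{\alpha;Q_R}+\sup\nolimits_{Q_R}|\phi|\big),\qquad C=C(\nu,r,R,\|a\|_{\alpha;Q_R}).$$

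Call a smooth solution $u$ of (1) on $\mathbb R^n\times[0,T]$ *regular* if $D^2u\in C_b^\infty$. For a solution $u$, put
$$A=D^2u,\qquad G=(I+A^2)^{-1},\qquad S=I-A^2,\qquad L=\partial_t-G^{ij}\partial_{ij}.$$
Differentiating (1) gives $L(\partial_ku)=0$. Where $\|A\|\le1$, we have $\frac12I\le G\le I$.

## 3. The inequality

**Lemma 1.** *Let $u$ be a smooth solution of (1), and let $\phi$ be smooth with $L\phi=0$. Where $\|A\|<1$, set*
$$p=D\phi,\qquad q_\phi=\langle S^{-1}p,p\rangle,\qquad \sigma_i=\partial_ip+(\partial_iA)AS^{-1}p\in\mathbb R^n.$$
*Then*
$$Lq_\phi\le-\frac14\sum_i\langle S\sigma_i,\sigma_i\rangle\le0.$$

*Proof.* Choose orthonormal coordinates on $\mathbb R^n$ in which $A=\operatorname{diag}(\lambda_i)$ at the given point. There $G=\operatorname{diag}(\gamma_i)$, with $\gamma_i=(1+\lambda_i^2)^{-1}\ge\frac12$.

Since $\partial_kG=-G\,\partial_k(A^2)\,G$, differentiating $L\phi=0$ gives
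$$L(\partial_k\phi)=-2\sum_{i,j}\gamma_i\gamma_j\lambda_j\,\partial_{ijk}u\,\partial_{ij}\phi.$$
This applies to $\phi$ and also to each $\partial_lu$. In matrix notation,
$$Lp=-2\sum_i\gamma_i(\partial_iA)AG\,\partial_ip,\qquad LA=-2\sum_i\gamma_i(\partial_iA)AG\,\partial_iA.\tag{2}$$

Let $\xi=S^{-1}p$ and $\eta_i=(\partial_iA)\xi$. For any first derivative $\partial$ in space or time,
$$\partial q_\phi=2\langle\xi,\partial p\rangle-\langle(\partial S)\xi,\xi\rangle,\qquad S\,\partial\xi=\partial p-(\partial S)\xi.$$
In particular $S\,\partial_i\xi=\sigma_i+A\eta_i$. Differentiating once more gives
$$Lq_\phi=2\langle\xi,Lp\rangle-\langle(LS)\xi,\xi\rangle-2\sum_i\gamma_i\langle S\,\partial_i\xi,\partial_i\xi\rangle.$$
Substitute $-LS=(LA)A+A(LA)-2\sum_i\gamma_i(\partial_iA)^2$, and then use (2):
$$\begin{aligned}Lq_\phi&=2\langle\xi,\,Lp+(LA)A\xi\rangle-2\sum_i\gamma_i\big(|\eta_i|^2+\langle S\,\partial_i\xi,\partial_i\xi\rangle\big)\\
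&=-2\sum_i\gamma_i\Big[2\langle AG\sigma_i,\eta_i\rangle+|\eta_i|^2+\big\langle S^{-1}(\sigma_i+A\eta_i),\sigma_i+A\eta_i\big\rangle\Big].\end{aligned}$$
All matrices in the bracket are diagonal. Let $\sigma,\eta$ be the $j$-th components of $\sigma_i,\eta_i$, and let $\lambda=\lambda_j$. Their contribution to the bracket is
$$\frac{2\lambda\sigma\eta}{1+\lambda^2}+\eta^2+\frac{(\sigma+\lambda\eta)^2}{1-\lambda^2}
=\frac1{1-\lambda^2}\Big(\eta+\frac{2\lambda\sigma}{1+\lambda^2}\Big)^2+\frac{(1-\lambda^2)\sigma^2}{(1+\lambda^2)^2},$$
which is at least $\frac14(1-\lambda^2)\sigma^2$. Sum over $i,j$ and use $2\gamma_i\ge1$. ∎

## 4. A priori estimates

In this section $u$ is a regular solution on $[0,T]$ with $\|A(\cdot,0)\|\le1-\delta$.

**Lemma 2.** *$\|A\|\le1-\delta$ on $\mathbb R^n\times[0,T]$. In particular $\delta I\le S\le I$.*

*Proof.* The function $m(t)=\sup_x\|A(x,t)\|$ is continuous. Suppose $m<1$ on $[0,T']$. Apply Lemma 1 with $\phi=\langle e,x\rangle$, where $|e|=1$. Then $\langle S^{-1}e,e\rangle$ is a bounded subsolution on $[0,T']$, so it is at most $(1-(1-\delta)^2)^{-1}$. Hence $m\le1-\delta$ on $[0,T']$. By continuity, $m$ can never exceed $1-\delta$. ∎

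**Proposition 3.** *$t\,|D^3u|^2\le C_\delta$ on $\mathbb R^n\times[0,T]$.*

*Proof.* Fix $(x_0,t_0)$ with $0<t_0\le T$. For $0\le s\le t_0$ and $h\in C_b^\infty(\mathbb R^n)$, let $\phi$ be the bounded solution of $L\phi=0$ with $\phi(\cdot,s)=h$, and define the number
$$P_sh=\phi(x_0,t_0).$$
Thus $P_s$ averages against the heat kernel of $L$. It is linear, $P_s1=1$, and it preserves inequalities by the maximum principle.

For $w\in C_b^\infty(\mathbb R^n\times[s,t_0])$, write $P_\tau w$ for $P_\tau(w(\cdot,\tau))$. Duhamel's formula says that $\frac d{d\tau}P_\tau w=P_\tau(Lw)$, so
$$P_sw-w(x_0,t_0)=\int_s^{t_0}P_\tau(-Lw)\,d\tau.\tag{3}$$
(To check it, let $\phi$ start from $w(\cdot,\tau)$ at time $\tau$. At time $\tau+r$ we have $w-\phi=rLw+O(r^2)$ uniformly. Hence $P_{\tau+r}w-P_\tau w=rP_{\tau+r}(Lw)+O(r^2)$.)

We study the quantity
$$E(s)=\int_s^{t_0}P_\tau|DA|^2\,d\tau.$$

**Step 1: Poincaré inequality.** For every $h\in C_b^\infty(\mathbb R^n)$,
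$$P_s\big((h-P_sh)^2\big)\le2\delta^{-1}(t_0-s)\,P_s|Dh|^2.\tag{4}$$

Let $\phi$ start from $h$ at time $s$. Since $Lq_\phi\le0$, for $s\le\tau\le t_0$ we have
$$P_\tau q_\phi\le P_sq_\phi\le\delta^{-1}P_s|Dh|^2.$$
Also $-L(\phi^2)=2\langle GD\phi,D\phi\rangle\le2q_\phi$. Now apply (3) to $w=\phi^2$. Its left side is $P_s(h^2)-(P_sh)^2$, which equals the left side of (4).

**Step 2: reverse Poincaré inequality.** For every constant matrix $B$ with $\|B\|\le1$,
$$E(s)\le4\delta^{-4}\,P_s|A-B|^2.\tag{5}$$

Let $e_1,\dots,e_n$ be the standard basis. The functions $\phi^k=\partial_ku-\langle Be_k,x\rangle$ satisfy $L\phi^k=0$ and $D\phi^k=(A-B)e_k$. Put $w=\sum_kq_{\phi^k}$. Then $w\in C_b^\infty$ and $0\le w\le\delta^{-1}|A-B|^2$.

For $\phi^k$, the vector $\sigma_i$ of Lemma 1 is $(\partial_iA)Me_k$, where
$$M=I+AS^{-1}(A-B)=S^{-1}(I-AB).$$
Since $\|AB\|\le1-\delta$ and $\|S\|\le1$, we have $\|M^{-1}\|\le\delta^{-1}$. Therefore
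$$-Lw\ge\frac\delta4\sum_i|(\partial_iA)M|^2\ge\frac{\delta^3}4|DA|^2,$$
and (3) gives (5).

**Step 3: decay of $E$.** Taking $B=0$ in (5) gives $E(0)\le4n\delta^{-4}$.

Next take $B=P_sA$, defined entrywise. It is symmetric, and $\|B\|\le1$ because $P_s$ preserves inequalities. Combining (5) with (4) for each entry of $A(\cdot,s)$ gives
$$E(s)\le8\delta^{-5}(t_0-s)\,P_s|DA|^2=-8\delta^{-5}(t_0-s)E'(s).$$
So $(t_0-s)^{-\mu}E(s)$ is nonincreasing on $[0,t_0)$, where $\mu=\delta^5/8$. Thus, for $0<\varepsilon\le1$,
$$E\big((1-\varepsilon)t_0\big)\le4n\delta^{-4}\varepsilon^\mu.\tag{6}$$

**Step 4: the pointwise bound.** By (2), $LA$ is quadratic in $DA$, with coefficients that are smooth functions of $A$. Since
$$L(\partial_kA)=\partial_k(LA)+(\partial_kG^{ij})\partial_{ij}A,$$
we have $|L(DA)|\le C(|DA||D^2A|+|DA|^3)$. Using $G\ge\frac12I$, we get
$$L|DA|^2\le2C\big(|DA|^2|D^2A|+|DA|^4\big)-|D^2A|^2\le c\,|DA|^4\tag{7}$$
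for some $c=c(n)\ge1$.

Choose $\varepsilon=\varepsilon(n,\delta)\in(0,\frac12]$ so that the right side of (6) is at most $1/(4c)$. Let $N=\sup_{\mathbb R^n\times[0,T]}t|DA|^2$, which is finite because $u$ is regular. On the time interval $J=[(1-\varepsilon)t_0,t_0]$ we have $|DA|^2\le2N/t_0$. Hence (3) and (7) give, for $s\in J$,
$$|DA|^2(x_0,t_0)\le P_s|DA|^2+\frac{2cN}{t_0}E(s)\le P_s|DA|^2+\frac N{2t_0}.$$
Average over $s\in J$ and multiply by $t_0$:
$$t_0|DA|^2(x_0,t_0)\le\frac{E((1-\varepsilon)t_0)}\varepsilon+\frac N2\le\frac1{4\varepsilon}+\frac N2.$$
Taking the supremum over $(x_0,t_0)$ gives $N\le1/(2\varepsilon)$. ∎

**Corollary 4.** *$|D^lu|^2\le C_{l,\delta}\,t^{2-l}$ for all $l\ge3$ and $0<t\le T$.*

*Proof.* The scaling $r^{-2}u(rx,r^2t)$ preserves the hypotheses, so it suffices to bound $D^lu(x_0,1)$ when $T=1$.

For $t\ge\frac12$, Proposition 3 bounds $DA$, and hence also $\partial_tDu=G^{ij}\partial_{ij}Du$. Comparing $A$ with difference quotients of $Du$ of step $r$ gives
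$$|A(x,t)-A(x,t')|\le C\big(r+|t-t'|/r\big).$$
Taking $r=|t-t'|^{1/2}$, we obtain bounds for $\|A\|_\alpha$ and $\|G\|_\alpha$ on $\mathbb R^n\times[\frac12,1]$.

The interior Schauder estimate for $\partial_ku-\partial_ku(x_0,1)$ now bounds $\|DA\|_\alpha$ on a cylinder of fixed size at $(x_0,1)$. For $m\ge1$, $L(D^{m-1}A)$ is a smooth function of $A,\dots,D^mA$. So Hölder bounds for these give one for $D^{m+1}A$ on a smaller cylinder. Induction finishes the proof. ∎

## 5. Proof of the theorem

**Short-time existence.** Suppose first that $A_0=D^2u_0\in C_b^\infty$. We recall the standard argument that a regular solution exists for a time $\tau\in(0,1]$ depending only on an upper bound for $\sup|DA_0|$.

Write $u=u_0+v$, and let $L_0$ be the operator $L$ with $A_0$ in place of $A$. Equation (1) becomes
$$L_0v=F(A_0)+R(D^2v),\qquad R(X)=F(A_0+X)-F(A_0)-F'(A_0)X,$$
with $v(\cdot,0)=0$. For $v,\tilde v$ in the ball $\{\|v\|_{2+\alpha}\le\rho,\ v(\cdot,0)=0\}$ on $\mathbb R^n\times[0,\tau]$,
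$$R(D^2v)-R(D^2\tilde v)=\Big(\int_0^1\big[F'\big(A_0+\theta D^2v+(1-\theta)D^2\tilde v\big)-F'(A_0)\big]d\theta\Big)D^2(v-\tilde v).$$
Both factors vanish at $t=0$, so the supremum of each is at most $\tau^{\alpha/2}$ times its Hölder norm. Hence
$$\|R(D^2v)-R(D^2\tilde v)\|_\alpha\le C(\rho)\,\tau^{\alpha/2}\|v-\tilde v\|_{2+\alpha}.$$
Choose $\rho$ large and then $\tau$ small. By Schauder theory, $v\mapsto L_0^{-1}(F(A_0)+R(D^2v))$ is then a contraction of the ball, and its fixed point solves (1).

Spatial difference quotients of $v$ solve uniformly parabolic linear equations with zero initial data. Their coefficients and right sides are uniformly bounded in $\|\cdot\|_\alpha$, so $\|Dv\|_{2+\alpha}<\infty$. Repeating this argument shows that $u$ is regular.

**Long-time existence.** Suppose the regular solution has been constructed up to a time $T\ge\tau$. By Lemma 2 and Proposition 3, at time $T$ we have $\|A\|\le1-\delta$ and $|DA|^2\le C_\delta/\tau$. So the solution extends by a time step independent of $T$. The pieces join smoothly, because (1) expresses time derivatives through space derivatives. The solution therefore exists for all time.

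It satisfies (i) and (ii) by Lemma 2 and Corollary 4. It satisfies (iii) because $|\partial_tu|\le n\pi/4$, $\|D^2u\|\le1$ and $|\partial_tDu|\le C|D^3u|\le C_\delta t^{-1/2}$.

**General initial data.** Let $u_0^j$ be standard mollifications of $u_0$. Then $D^2u_0^j\in C_b^\infty$, $\|D^2u_0^j\|\le1-\delta$, and $u_0^j\to u_0$ in $C^1_{loc}$. The corresponding solutions $u^j$ satisfy (i)–(iii) with constants independent of $j$.

By the Arzelà–Ascoli theorem, along a subsequence $u^j$ and $Du^j$ converge locally uniformly on $\mathbb R^n\times[0,\infty)$, and locally smoothly for $t>0$. The limit $u$ solves (1) and satisfies (i)–(iii).

**Convergence.** Assume $|Du_0|\to0$ at infinity. By (iii), $Du$ is bounded on each strip $\mathbb R^n\times[0,T]$. Let
$$\psi=(1+t)^{-n/4}\exp\Big(-\frac{|x|^2}{4(1+t)}\Big).$$
Since $\frac12I\le G\le I$,
$$\frac{L\psi}\psi=\frac{2\operatorname{tr}G-n}{4(1+t)}+\frac{|x|^2-\langle Gx,x\rangle}{4(1+t)^2}\ge0.$$
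Given $\varepsilon>0$, choose $K>0$ with $|Du_0|\le\varepsilon+K\psi(\cdot,0)$. The maximum principle, applied to $\langle Du,e\rangle-K\psi$ for each unit vector $e$, gives
$$\sup_x|Du(x,t)|\le\varepsilon+K(1+t)^{-n/4}.$$
Hence $\sup_x|Du|\to0$. By (ii) and the interpolation inequality
$$\sup_x|D^2u|^2\le C\sup_x|Du|\,\sup_x|D^3u|,$$
every spatial derivative of $Du$ also tends to zero uniformly. This proves (iv). ∎

## 6. A remark on the Bernstein theorem

In this approach the Bernstein theorem for translating solitons [CCH, Theorem 1.2] is a quick consequence. Let $u_0$ be smooth with $\|D^2u_0\|\le1-\delta$, and suppose that
$$F(D^2u_0)+\langle a,Du_0\rangle-\langle b,x\rangle=c$$
for some $a,b\in\mathbb R^n$ and $c\in\mathbb R$. Then
$$\tilde u=u_0(x-ta)+t\langle b,x\rangle+ct-\tfrac12t^2\langle a,b\rangle$$
solves (1). Let $u$ be the solution given by the theorem. The difference $\tilde u-u$ is bounded in absolute value by $n\pi t/2$. It solves a homogeneous linear parabolic equation whose coefficient matrix lies between $\frac12I$ and $I$. By the maximum principle, $\tilde u=u$.

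Now (ii) gives $\sup|D^3u_0|^2\le C_\delta/t$ for every $t>0$, so $u_0$ is a quadratic polynomial. The case $a=b=0$ recovers Yuan's Bernstein theorem under the bound $\|D^2u_0\|\le1-\delta$, which the original proof took as an input.
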